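\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2em,itemsep=2pt,topsep=4pt}
\setlist[itemize]{leftmargin=2em,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\title[A Short Proof of the Splitting Theorem for Disjoint Divisors]{A Short Proof of the Splitting Theorem for Disjoint Divisors under Nonnegative Orthogonal Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

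\begin{document}
\raggedbottom
\begin{abstract}
Wang recently showed that if a compact K\"ahler manifold with nonnegative orthogonal Ricci curvature contains two disjoint nonzero effective divisors, then their supports are smooth and totally geodesic, and the universal cover splits off a Riemann surface.
We give a short proof of the full statement, using neither resolution of singularities nor flat line bundles.
A cutoff on the regular loci shows that the harmonic function with logarithmic poles along the two divisors is pluriharmonic.
The classical Bochner formula for $(1,1)$-forms then gives the splitting.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}
\subsection{Background and main results}
Let $(X^n,g)$ be a K\"ahler manifold, and let $e_1,\ldots,e_n$ be a unitary frame of $T^{1,0}X$.
The \emph{orthogonal Ricci curvature} in the direction $e_n$ is
\[
\Ric_g^\perp(e_n)=R_{n\bar n}-R_{n\bar nn\bar n}=\sum_{a<n}R_{a\bar an\bar n}.
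\]
Its comparison geometry was developed by Ni and Zheng \cite{NiZheng}.
Ni, Wang, and Zheng showed that a compact K\"ahler manifold with $\Ric^\perp>0$ contains no pair of disjoint irreducible divisors \cite[Theorem~1.6]{NiWangZheng}.
X.~Wang found the corresponding rigidity theorem, and combined it with work of Zhang and Zhang \cite{ZhangZhang} to describe the universal cover of every compact K\"ahler manifold with $\Ric^\perp\geq0$.
Our aim is to give a simpler proof of that rigidity theorem.

\begin{theorem}[{Wang \cite[Theorem~1.1]{Wang}}]\label{main}
Suppose that two nonzero effective divisors $D_1,D_2$ on a compact K\"ahler manifold $(X^n,g)$ have disjoint supports, and that $\Ric_g^\perp\geq0$.
\begin{enumerate}
\item Both $(D_1)_{\mathrm{red}}$ and $(D_2)_{\mathrm{red}}$ are smooth, and exactly one parallel holomorphic hyperplane distribution $\cV\subset T^{1,0}X$ is tangent to them.
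\item There are complete simply connected K\"ahler manifolds $\Sigma$ and $N$, with $\dim_{\mathbb C}\Sigma=1$, and a holomorphic isometry
\[
(\widetilde X,\widetilde g)\simeq(\Sigma,h_\Sigma)\times(N,g_N)
\]
under which $\cV$ lifts to $T^{1,0}N$.
\item The components of $(D_i)_{\mathrm{red}}$ are totally geodesic, and the quotient metrics on their normal bundles are Chern flat.
\end{enumerate}
\end{theorem}

The divisors serve only to produce a proper pluriharmonic function on their complement.
The rest of the argument needs no compactness, so it also gives the following.

\begin{corollary}\label{noncompact}
If a complete K\"ahler manifold with $\Ric^\perp\geq0$ carries a nonconstant proper pluriharmonic function, then its universal cover splits off a Riemann surface holomorphically and isometrically.
\end{corollary}

\subsection{Comparison with earlier work}
The only previous proof of Theorem~\ref{main} known to us is the one in \cite{Wang}.
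We keep its outline, which passes from the sign of the self-intersections, through a Hodge index argument, to a closed form of rank one.
We also keep its way of extending a parallel projection across an analytic set.
Its three technical parts are replaced as follows.
\begin{itemize}
\item In \cite{Wang}, the self-intersection inequality is proved on a resolution of the Nash blow-up of each component, and further resolutions handle the cross terms.
We stay on the regular locus.
If $f$ is a reduced equation, then $\log|df|^2$ tends to $-\infty$ exactly at the singular points, so the function being integrated by parts supplies its own cutoff (Lemma~\ref{pole}).
\item In \cite{Wang}, the rank-one form is obtained by showing that the two divisor classes are rationally proportional, forming a unitary flat line bundle, and gluing pullbacks of the Fubini--Study form.
We solve one Poisson equation for a real function $u$ and take $\chi(u)\sqrt{-1}\,\partial u\wedge\bar\partial u$, with $\chi$ a bump function.
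\item In \cite{Wang}, parallelism is deduced from a Bochner argument along the leaves of a foliation.
We read it off from the usual Bochner formula for $(1,1)$-forms.
For a closed form of rank one, the curvature term is $\Ric^\perp$ and the gradient terms combine to a square (Lemma~\ref{rankone}).
\end{itemize}

The tools are classical.
Convex truncation is a standard device in pluripotential theory.
Logarithmic forms attached to disjoint divisors, together with the Hodge index theorem, appear in work of Totaro \cite{Totaro} and Pereira \cite{Pereira}; see \cite{PereiraSurvey} for a survey.
The Bochner formula for $(1,1)$-forms goes back to Bishop and Goldberg \cite{BishopGoldberg}, and Howard, Smyth, and Wu \cite{HSW} applied it to harmonic forms to obtain a splitting.
That its curvature term specializes to $\Ric^\perp$ is noted in \cite[Section~2]{NiWangZheng}.

\subsection{Organization of the paper}
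Sections~\ref{secpole} and~\ref{secrank} contain the two lemmas, and Section~\ref{secproof} deduces Theorem~\ref{main} and Corollary~\ref{noncompact}.

\section{Disjoint Divisors and Pluriharmonic Functions}

All ambient manifolds are connected.
We assume $n\geq2$, since for $n=1$ both statements hold with $\cV=0$ and $N$ a point.
We write $\omega=\sqrt{-1}\,g_{j\bar k}\,dz^j\wedge d\bar z^k$, so that $R_{j\bar kl\bar m}=-\partial_j\partial_{\bar k}g_{l\bar m}$ at the center of holomorphic normal coordinates.
Besides Stokes' theorem, we use four textbook facts; see \cite{GH} for the first three and \cite[Chapter~IV, \S6; Chapter~IX, \S8]{KN} for the last.
\begin{itemize}
\item \emph{Poisson equation.} On a compact K\"ahler manifold, every smooth real function of mean zero equals $\tr_\omega\ddb w$ for some smooth real $w$.
\item \emph{Poincar\'e--Lelong formula.} A hypersurface $D$ has locally finite volume, and $\ddb\log|f|^2=2\pi[D]$ as currents for every reduced local equation $f$. Integrals over $D$ are taken over its regular locus.
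\item \emph{Riemann extension.} A bounded holomorphic function on the complement of a proper analytic subset extends holomorphically.
\item \emph{De Rham decomposition.} A complete simply connected K\"ahler manifold with a parallel subbundle $\cV\subset T^{1,0}$ is holomorphically isometric to the product of a leaf of $\cV^\perp$ and a leaf of $\cV$.
\end{itemize}

\subsection{Logarithmic poles along singular divisors}\label{secpole}

We say that a real function $v$ has a \emph{logarithmic pole} along a reduced divisor $D$ if, near each point of $D$,
\[
v=\log|f|^2-\phi
\]
with $f$ a reduced equation of $D$ and $\phi$ smooth.
The form $-\ddb v$ then extends smoothly across $D$, locally as $\ddb\phi$.

\begin{lemma}\label{pole}
Let $D$ be a reduced divisor on a compact K\"ahler manifold with $\Ric_g^\perp\geq0$.
If $v$ has a logarithmic pole along $D$ and $\alpha$ is the smooth extension of $-\ddb v$, then
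\[
\int_D\alpha\wedge\omega^{n-2}\geq0.
\]
\end{lemma}

\begin{proof}
On $D$ we have $d(af)=a\,df$ for every unit $a$.
Hence $e^{-\phi}|df|^2$ is a well-defined continuous function on the compact set $D$, and its zeros are exactly the singular points.
Its logarithm $\psi$ is therefore a smooth function on the regular locus $S$, and every set $\{\psi\geq c\}\subset S$ is compact.

At a point of $S$, choose normal coordinates in which $df$ is a multiple of $dz^n$.
Differentiating $|df|^2=g^{j\bar k}f_j\overline{f_k}$ gives, at this point,
\[
\sum_{a<n}\partial_a\partial_{\bar a}\log|df|^2
=\Ric_g^\perp(\partial_n)+\frac1{|df|^2}\sum_{a,b<n}|f_{ab}|^2\geq0.
\]
The left-hand side is the trace of $\ddb\log|df|^2$ along $S$.
Since $\psi=\log|df|^2-\phi$, it follows that
\[
\ddb\psi\wedge\omega^{n-2}\geq-\alpha\wedge\omega^{n-2}\qquad\text{on }S.
\]

Fix a smooth convex function $F$ with $F=0$ on $(-\infty,0]$ and $F'=1$ on $[1,\infty)$.
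Then $F(\psi+k)$ has compact support in $S$ for every $k$.
Stokes' theorem, together with $F''\geq0$ and $F'\geq0$, gives
\[
0=\int_S\ddb F(\psi+k)\wedge\omega^{n-2}
\geq-\int_SF'(\psi+k)\,\alpha\wedge\omega^{n-2}.
\]
As $k\to\infty$, the functions $F'(\psi+k)$ increase to $1$, and dominated convergence finishes the proof.
\end{proof}

\subsection{Closed forms of rank one}\label{secrank}

\begin{lemma}\label{rankone}
On a K\"ahler manifold with $\Ric_g^\perp\geq0$, let $\theta$ be a smooth closed semipositive $(1,1)$-form with compact support and of rank at most one everywhere.
Then $\ker\theta$ is parallel on $\{\theta\neq0\}$.
\end{lemma}

\begin{proof}
We first recall the Bochner formula, working in a unitary frame and summing over repeated indices.
Put $\lambda=\theta_{j\bar j}$, and let $\nabla'$ be the $(1,0)$ part of the connection.
Closedness gives $\nabla_l\theta_{j\bar k}=\nabla_j\theta_{l\bar k}$, whence $\nabla_j\theta_{k\bar j}=\lambda_k$ and $\nabla_{\bar l}\theta_{l\bar k}=\lambda_{\bar k}$.
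By the Ricci identity,
\[
\nabla_{\bar l}\nabla_l\theta_{j\bar k}
=\nabla_{\bar l}\nabla_j\theta_{l\bar k}
=\nabla_j\lambda_{\bar k}+R_{j\bar p}\theta_{p\bar k}-R_{j\bar kp\bar l}\theta_{l\bar p}.
\]
Multiplying by $\theta_{k\bar j}$ and integrating by parts, we get
\begin{equation}\label{bochner}
\int\Bigl(|\nabla'\theta|^2-|\partial\lambda|^2
+R_{j\bar p}\theta_{p\bar k}\theta_{k\bar j}
-R_{j\bar kp\bar l}\theta_{l\bar p}\theta_{k\bar j}\Bigr)\,\omega^n=0.
\end{equation}

At a zero of $\theta$, semipositivity forces $\nabla\theta=0$, so the integrand vanishes.
Elsewhere $\theta$, viewed as an endomorphism, equals $\lambda P$, where $P$ is the orthogonal projection onto the line spanned by a unit vector $\nu$.
The curvature terms add up to $\lambda^2\Ric_g^\perp(\nu)$.
Since $\tr P^2=1$, we have $\tr(P\nabla'P)=0$, and so $|\nabla'\theta|^2=|\partial\lambda|^2+\lambda^2|\nabla'P|^2$.
Thus \eqref{bochner} becomes
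\[
\int_{\{\theta\neq0\}}\lambda^2\bigl(|\nabla'P|^2+\Ric_g^\perp(\nu)\bigr)\,\omega^n=0.
\]
Hence $\nabla'P=0$, and $\nabla P=0$ because $P$ is self-adjoint.
\end{proof}

\subsection{Proof of the main results}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{main}]
The statement involves only the supports, so we may assume that $D_1$ and $D_2$ are reduced.
Put $\Omega=X\setminus(D_1\cup D_2)$.

\medskip
\noindent\textbf{Step 1: A pluriharmonic function.}
Let $s_i$ be the canonical section of $\cO_X(D_i)$, choose Hermitian metrics on these bundles, and set
\[
u=\log|s_1|^2-t\log|s_2|^2,
\qquad
t=\frac{\operatorname{vol}(D_1)}{\operatorname{vol}(D_2)}>0.
\]
Because the divisors are disjoint, $u$ has a logarithmic pole along $D_1$, and $-u/t$ has one along $D_2$.
Let $\alpha$ be the smooth closed form on $X$ that equals $-\ddb u$ on $\Omega$.
By the Poincar\'e--Lelong formula, every smooth closed $(n-1,n-1)$-form $\beta$ satisfies
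\begin{equation}\label{PL}
\int_X\alpha\wedge\beta=2\pi\int_{D_1}\beta-2\pi t\int_{D_2}\beta.
\end{equation}
Taking $\beta=\omega^{n-1}$ shows that $\tr_\omega\alpha$ has mean zero.
After adding to $u$ a solution $w$ of $\tr_\omega\ddb w=\tr_\omega\alpha$, which affects neither the poles nor \eqref{PL}, we may assume $\tr_\omega\alpha=0$.
The eigenvalues $a_j$ of $\alpha$ now satisfy $2\sum_{j<k}a_ja_k=-\sum_ja_j^2=-|\alpha|^2$, and therefore
\[
-\int_X\frac{|\alpha|^2\,\omega^n}{n(n-1)}
=\int_X\alpha^2\wedge\omega^{n-2}
=2\pi\int_{D_1}\alpha\wedge\omega^{n-2}-2\pi t\int_{D_2}\alpha\wedge\omega^{n-2}.
\]
The right-hand side is nonnegative by Lemma~\ref{pole}, applied to $u$ along $D_1$ and to $-u/t$ along $D_2$.
Hence $\alpha=0$.
Thus $u\colon\Omega\to\mathbb R$ is pluriharmonic, and it is proper and nonconstant because it tends to $-\infty$ at $D_1$ and to $+\infty$ at $D_2$.

\medskip
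\noindent\textbf{Step 2: The parallel distribution.}
For any nonnegative $\chi\in C_c^\infty(\mathbb R)$, the form
\[
\theta=\chi(u)\sqrt{-1}\,\partial u\wedge\bar\partial u
\]
is closed, semipositive, of rank at most one, and compactly supported in $\Omega$.
Since $\chi$ is arbitrary, Lemma~\ref{rankone} shows that the orthogonal projection $P$ with kernel $\ker\partial u$ is parallel on the nonempty set $U=\{x\in\Omega:\partial u(x)\neq0\}$.

The set $X\setminus U$ is analytic.
Indeed, $\partial u$ is holomorphic on $\Omega$, and near a point of $D_i$ with reduced equation $f$, the form $f^2\partial u$ is holomorphic and has $X\setminus U$ as its zero set.
As in \cite{Wang}, we note that $P$ is bounded and that $\bar\partial P=\nabla^{0,1}P=0$, so $P$ extends holomorphically to $X$.
Since $U$ is dense, the extension is a parallel orthogonal projection of rank one.
Its kernel $\cV$ is a parallel holomorphic hyperplane distribution, and $\partial u(\cV)=0$ on $\Omega$.
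The de Rham decomposition of $\widetilde X$ gives (ii).

\medskip
\noindent\textbf{Step 3: The divisors lift to slices.}
Let $\pi\colon\Sigma\times N\to X$ be the universal covering.
Along a path in a slice $\{z\}\times N$ that starts in $\pi^{-1}(\Omega)$, the function $u\circ\pi$ is constant as long as the path remains in $\pi^{-1}(\Omega)$.
Such a path never reaches $\pi^{-1}(D_1\cup D_2)$, where $|u\circ\pi|$ tends to infinity.
Since slices are connected, a slice that meets $\pi^{-1}(D_i)$ is therefore contained in it.
Hence
\[
\pi^{-1}(D_i)=Z_i\times N,
\]
where $Z_i$ is a proper analytic subset of the curve $\Sigma$ and so is discrete.

A slice is smooth, totally geodesic, and tangent to $T^{1,0}N$, and its normal bundle is $T_z^{1,0}\Sigma\times N$ with a constant metric.
These properties are local, so they pass to $D_i$.
Any other parallel hyperplane distribution tangent to $D_1$ agrees with $\cV$ at a point, and hence everywhere.
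This proves (i) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{noncompact}]
Repeat Step~2 with $\Omega$ equal to the whole manifold and $u$ the given function.
Properness makes the support of $\theta$ compact, and completeness allows the de Rham decomposition.
\end{proof}

\section*{Statements and Declarations}

\noindent\textbf{AI declaration.}
The proofs and the text of this note were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{BishopGoldberg}
R.~L. Bishop and S.~I. Goldberg,
\emph{On the second cohomology group of a Kaehler manifold of positive curvature},
Proc. Amer. Math. Soc. \textbf{16} (1965), 119--122.

\bibitem{GH}
P.~Griffiths and J.~Harris,
\emph{Principles of algebraic geometry},
Wiley, New York, 1978.

\bibitem{HSW}
A.~Howard, B.~Smyth, and H.~Wu,
\emph{On compact K\"ahler manifolds of nonnegative bisectional curvature, I},
Acta Math. \textbf{147} (1981), 51--56.

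\bibitem{KN}
S.~Kobayashi and K.~Nomizu,
\emph{Foundations of differential geometry}, Vols. I and II,
Interscience, New York, 1963 and 1969.

\bibitem{NiWangZheng}
L.~Ni, Q.~Wang, and F.~Zheng,
\emph{Manifolds with positive orthogonal Ricci curvature},
Amer. J. Math. \textbf{143} (2021), 833--857; arXiv:1806.10233.

\bibitem{NiZheng}
L.~Ni and F.~Zheng,
\emph{Comparison and vanishing theorems for K\"ahler manifolds},
Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No.~151.

\bibitem{Pereira}
J.~V. Pereira,
\emph{Fibrations, divisors and transcendental leaves},
J. Algebraic Geom. \textbf{15} (2006), 87--110.

\bibitem{PereiraSurvey}
J.~V. Pereira,
\emph{Closed meromorphic $1$-forms},
arXiv:2206.09745.

\bibitem{Totaro}
B.~Totaro,
\emph{The topology of smooth divisors and the arithmetic of abelian varieties},
Michigan Math. J. \textbf{48} (2000), 611--624.

\bibitem{Wang}
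X.~Wang,
\emph{Disjoint divisors and splitting rigidity under nonnegative orthogonal Ricci curvature},
arXiv:2611.27864.

\bibitem{ZhangZhang}
S.~Zhang and X.~Zhang,
\emph{Compact K\"ahler manifolds with partially semi-positive curvature},
arXiv:2504.13155.

\end{thebibliography}
\end{document}
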